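\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Os}{O^{*}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{SHORTLIST: Privately Releasing Bounded-Weight Distances\\ Below the Fourth Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the differentially private release of all shortest-path distances in a public $n$-vertex graph with private edge weights.
If the weights are unrestricted, additive error about $n^{1/4}$ is unavoidable.
It has been open whether bounded weights allow polynomially smaller error.

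We show that they do.
On every undirected graph with weights in $[0,1]$, we obtain error $n^{3/13+o(1)}$ under approximate differential privacy and $n^{1/3+o(1)}$ under pure differential privacy.
The best previous bounds were $\tO(n^{1/3})$ and $\tO(n^{1/2})$.
Our main mechanism first publishes a list of candidate distance tables, and then selects from the list with queries that are rarely sensitive to any one edge.
The bounds are information-theoretic, and we do not give polynomial-time implementations.
\end{abstract}

\section{Introduction}

How accurately can one publish the travel times in a road network without revealing who is on the road?
The map is known to everyone, but the delay on each segment is computed from the positions of individual drivers.
A single travel time is easy to protect, since one driver changes it very little and a small amount of noise hides the change.
The difficulty comes from publishing all of them, because one segment may lie on most routes.
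Moreover, the routes depend on the private delays, so we do not know in advance which answers are sensitive to which segments.

Sealfon~\cite{Sealfon16} formalized this problem using \emph{differential privacy}~\cite{DMNS06}.
An undirected graph on $n$ vertices is public, its edge weights are private, and the goal is to estimate all distances with small additive error.
He considered two versions:
\begin{itemize}
\item {\bf Unrestricted Weights}: each weight is an arbitrary nonnegative number.
\item {\bf Bounded Weights}: each weight lies in $[0,A]$ for a public bound $A$.
\end{itemize}
In this introduction we take $A$ and the privacy parameters to be constants.
For unrestricted weights, the optimal error lies between $n^{1/4}$~\cite{BDG24} and $n^{1/3}$~\cite{FLZ26,TE26}, up to logarithmic factors.
The lower bound uses polynomially large weights to hold the shortest paths in place.
Campbell and Zhu~\cite[Section 5]{CZ24} asked whether error $n^{1/4-\Omega(1)}$ becomes possible when the weights are bounded.
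So far, the best bounds for bounded weights on general graphs have come from algorithms that make no use of the weight bound.

{\bf Theoretical Results.}
We answer this question affirmatively, with an approximately private mechanism whose error is $n^{3/13+o(1)}$ on every graph.
As $3/13<1/4$, bounded weights are polynomially easier than unrestricted ones.
Under pure privacy we obtain error $n^{1/3+o(1)}$, improving on $\tO(\sqrt n)$~\cite{TE26}.
The first result also extends to unrestricted weights, with the error for each pair governed by the heaviest edge on its own shortest path.
Section~\ref{sec:results} gives the dependence on all parameters.

{\bf Techniques.}
We separate the task of describing the distances from the task of releasing them.
Suppose that we know a list of $2^T$ tables, one of which is accurate.
We show that an accurate table can then be found privately, with additional error about $T^{1/4}$.
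To reach error $\alpha$, it is therefore enough to release the distances up to $\alpha^4$ missing bits.

To do so, we cover the graph with clusters of diameter about $\alpha$, and cut shortest paths into pieces whose ends lie in a set of about $n/\alpha$ terminals.
A cluster with $k$ terminals can be treated in two ways.
We can leave the distances between its terminals missing, at a cost of about $k^2$ bits, or we can release them with error about $\sqrt k$.
We do the former when $k\le k_0$ and the latter otherwise.
The errors of the released clusters add up along a path.
However, we can afford to release all distances from $\alpha^2$ random hubs, and a path that collects much error will pass near one of them.
This works provided that the errors of all released clusters sum to at most $\alpha^3$.
The two requirements are
\[
\frac n\alpha\cdot k_0\le\alpha^4
\qquad\text{and}\qquad
\frac n\alpha\cdot\frac1{\sqrt{k_0}}\le\alpha^3,
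\]
and both hold for $k_0=\alpha^{2/3}$ and $\alpha=n^{3/13}$.

Every stage uses a mechanism that releases the distances from one source to \emph{all} vertices with error $n^{o(1)}$.
We derive it from a covering bound, which shows that these distances can move in only a few essentially different ways when the weights are perturbed.

{\bf Related Work.}
Sealfon~\cite{Sealfon16} obtained error $\tO(n)$ for unrestricted weights.
For bounded weights he obtained $\tO(\sqrt n)$ under approximate privacy and $\tO(n^{2/3})$ under pure privacy.
These two rates were later achieved without a weight bound by sampling random hubs~\cite{CGK23}; the first was also found in~\cite{FLL22}.
Chen, Narayanan and Xu~\cite{CNX22} lowered the bounded-weight exponents to $\sqrt2-1$ and $(\sqrt{17}-3)/2$.
We follow their plan of combining releases inside small balls with hubs that are merely close to the path.
Bounded weights on planar graphs were studied in~\cite{DFLUZ25}.
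A lower bound of $n^{\Omega(1)}$ persists for bounded weights~\cite{CGK23}.

The closest works are by Fan, Liu and Zou~\cite{FLZ26} and by Tofighi Mohammadi and Ebrahimi~\cite{TE26}.
The former release the distances among $k$ terminals with error $k^{1/2+o(1)}$, and all distances with error $n^{1/3+o(1)}$, a bound that they report was found independently by Deng.
The latter reduce the overhead to logarithmic factors and prove the pure bound $\tO(\sqrt n)$.\footnote{The preprint~\cite{CZ24} announces errors $n^{1/4}$ (approximate) and $n^{1/3}$ (pure) for unrestricted weights. The later papers~\cite{FLZ26,TE26} do not count these among the known bounds, and we follow them. Our exponent $3/13$ is smaller in either case.}
Our selection procedure uses an idea that appears in~\cite{FLZ26}: privately choose influential places in the graph, and truncate each query at the best route through them, so that its sensitivity is confined.
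We need an online form of this idea, because our queries are chosen adaptively by the halving rule of the median mechanism~\cite{RR10}.
We obtain it by reweighting, as in range searching~\cite{CW89}.
Other borrowed tools are credited where they are used.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $G=(V,E)$ is a public connected simple undirected graph on $n\ge2$ vertices, and $d_w(s,t)$ is the distance between $s$ and $t$ under the weights $w\in\RR_{\ge0}^E$.
Weight vectors $w,w'$ are \emph{neighbors} if $\norm{w-w'}_1\le1$.
Note that $|d_w(s,t)-d_{w'}(s,t)|\le\norm{w-w'}_1$.

\paragraph{Differential Privacy.}
A mechanism $\mathcal M$ is $(\eps,\delta)$-DP if $\Pr[\mathcal M(w)\in Z]\le e^\eps\Pr[\mathcal M(w')\in Z]+\delta$ for all neighbors $w,w'$ and all events $Z$.
It is $\eps$-DP if this holds with $\delta=0$.
The parameters add under adaptive composition.
We call a mechanism with finitely many outputs \emph{$\eta$-private} if
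\[
\Pr[\mathcal M(w)=y]\le e^{\eta\norm{w-w'}_1}\Pr[\mathcal M(w')=y]\qquad\text{for all }w,w',y .
\]

\paragraph{Conventions.}
We assume $0<\eps\le1$ and $0<\beta,\delta<1/2$, where $\beta$ is the failure probability.
Let $L=\ln(n/(\beta\delta))$, with $\delta$ omitted under pure privacy.
The notation $\Os(\cdot)$ hides factors of the form $2^{O(\sqrt{\log n})}L^{O(1)}$.
An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $e^{-CL}$, where $C$ can be made any constant by adjusting hidden constants.
All our union bounds are over $(nL)^{O(1)}$ events.
The letter $b$ always denotes a sufficiently large constant multiple of $L$.

\paragraph{Privacy Accounting.}
A \emph{selection step} outputs an index $i$ from a finite set with probability proportional to a weight $a_i(w)>0$.
The weights may also depend on the outputs of earlier steps.
The exponential mechanism~\cite{MT07} is an example.
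Let $\lambda=2\ln(2/\delta)/\eps$, and note that $\lambda\ge1/\eps\ge1$.

\begin{definition}
Fix neighbors $w,w'$ and the earlier outputs.
Let $p_i$ be the probability of selecting $i$ on input $w$, and let $u_i=\ln(a_i(w)/a_i(w'))$.
The \emph{cost} of the step is $\sum_ip_iu_i^2$ if $\max_i|u_i|\le1/\lambda$, and is infinite otherwise.
\end{definition}

An $\eta$-private mechanism with $\eta\le1/\lambda$ is a selection step of cost at most $\eta^2\norm{w-w'}_1^2$.
The next lemma is a version of the standard moment argument for composition~\cite{BS16,FZ21}.

\begin{lemma}
\label{lem:account}
Consider a procedure made of a bounded number of selection steps.
Suppose that for all neighbors $w,w'$, its run on $w$ has total cost at most $1/(4\lambda^2)$ with probability at least $1-\delta/2$.
Then its sequence of outputs is $(\eps,\delta)$-DP.
\end{lemma}
\begin{proof}
Consider a step of finite cost $c$. Let $p_i'$ be its probabilities on $w'$, and let $\bar u=\sum_ip_iu_i$.
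Since $e^x\le1+x+x^2$ for $|x|\le1$,
\[
\sum_ip_i\Big(\frac{p_i}{p_i'}\Big)^{\lambda}
=\Big(\sum_ip_ie^{\lambda u_i}\Big)\Big(\sum_ip_ie^{-u_i}\Big)^{\lambda}
\le e^{\lambda\bar u+\lambda^2c}\,e^{-\lambda\bar u+\lambda c}\le e^{2\lambda^2c}.
\]
Let $Z$ be the log-likelihood ratio of the whole output sequence, and let $c_{\rm tot}$ be its total cost.
Applying the display to each step gives $\mathbb E\exp(\lambda Z-2\lambda^2c_{\rm tot})\le1$ on input $w$.
As $1/(4\lambda^2)\le\eps/(4\lambda)$, Markov's inequality yields $\Pr[Z>\eps]\le\delta/2+e^{-\lambda\eps/2}=\delta$, which implies the claim.
\end{proof}

\subsection{Problems of Interest}
\label{sec:probs}

\paragraph{All-Pairs Distances.}
A \emph{table} is a function $Y:V\times V\to\RR$, and its error is $\norm{Y-d_w}_\infty$.
We wish to output a table of small error.
The baseline is \emph{input perturbation}~\cite{Sealfon16}: add Laplace noise of scale $1/\eps$ to each weight, replace negative values by zero, and compute distances.
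This is $\eps$-DP and has error $O(nL/\eps)$ w.h.p.

\paragraph{Single-Source Distances.}
Given public offsets $o:V\to\RR\cup\{\infty\}$, we wish to estimate
\[
F_w(v)=\min_{x}\big(o(x)+d_w(x,v)\big)
\]
for all $v$.
Distances from a source $s$ correspond to $o(s)=0$ and $o=\infty$ elsewhere.
Here we also allow disconnected graphs.
Which values $F_w(v)$ are infinite is public, and we discard those coordinates.

\paragraph{Selection from a List.}
Given a public list of tables that contains an accurate one, we wish to output an accurate table.
Privacy must hold for every $w$, whether or not the list contains such a table.

\section{Statement of Results}
\label{sec:results}

Our main theorem concerns bounded weights under approximate privacy.
The other two give its pure counterpart and its consequence for unrestricted weights.
All three are proved in Section~\ref{sec:theory}.

\begin{restatable}{theorem}{thmapprox}
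\label{thm:approx}
For every $G$ and $A>0$, there is an $(\eps,\delta)$-DP mechanism on $[0,A]^E$ that, with probability at least $1-\beta$, outputs a table with error
\[
\Os\big((nA)^{3/13}\eps^{-10/13}+A\big).
\]
\end{restatable}

\begin{restatable}{theorem}{thmpure}
\label{thm:pure}
For every $G$ and $A>0$, there is an $\eps$-DP mechanism on $[0,A]^E$ that, with probability at least $1-\beta$, outputs a table with error
\[
\Os\big((nA)^{1/3}\eps^{-2/3}+A\big).
\]
\end{restatable}

\begin{restatable}{theorem}{thmlocal}
\label{thm:local}
For every $G$, there is an $(\eps,\delta)$-DP mechanism on $\RR_{\ge0}^E$ that, with probability at least $1-\beta$, simultaneously estimates every $d_w(s,t)$ to within
\[
\Os\big((nW_{st})^{3/13}\eps^{-10/13}+W_{st}\big).
\]
Here $W_{st}$ is $1/\eps$ plus the largest edge weight on any one shortest path from $s$ to $t$.
\end{restatable}

\noindent Two comparisons put these bounds in context.
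\begin{enumerate}
\item For unrestricted weights and $\delta\le\eps/(16e)$, there are graphs on which every $(\eps,\delta)$-DP mechanism has error $\Omega(n^{1/4}/(\eps\sqrt{\log n}))$, regardless of running time (\cite{BDG24}; in this form, \cite[Theorem 1.2]{TE26}).
For inverse-polynomial $\beta$ and $\delta$, Theorem~\ref{thm:approx} is polynomially below this whenever $A\eps\le n^{1/12-\Omega(1)}$.
\item For the same $\beta$ and $\delta$, Theorem~\ref{thm:approx} improves on the bound $\tO(n^{1/3}/\eps)$ of~\cite{TE26} whenever $A\eps\le n^{1/3-\Omega(1)}$.
Theorem~\ref{thm:pure} improves on their pure bound $\tO(\sqrt n/\eps)$ whenever $A\eps\le n^{1/2-\Omega(1)}$.
\end{enumerate}

Unlike the algorithms of~\cite{FLZ26,TE26}, our mechanisms work with exponentially large sets, and we leave open whether the same errors can be reached in polynomial time.
We also do not claim that $3/13$ is the optimal exponent.
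The worst-case gap between $n^{1/4}$ and $n^{1/3}$ for unrestricted weights is not affected by our results.

\section{Algorithms and Analysis}
\label{sec:theory}

The mechanism of Theorem~\ref{thm:approx} has two parts:
\begin{enumerate}
\item Privately construct a short list of tables, one of which is accurate;
\item Privately select from this list.
\end{enumerate}
Both rely on single-source distances, which we treat in Section~\ref{sec:sssp}.
Selection is analyzed in Section~\ref{sec:list}.
Section~\ref{sec:clusters} decomposes the graph, and Section~\ref{sec:apsd} builds the list and proves the theorems.

If $A\eps\le1/n$, the zero table has error at most $nA$ and satisfies Theorems~\ref{thm:approx} and~\ref{thm:pure}.
If $A\eps\ge n$, input perturbation satisfies them.
Until Section~\ref{sec:unbounded}, we therefore assume that the weights lie in $[0,A]$ and that $1/n<A\eps<n$.

\subsection{Single-Source Distances}
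\label{sec:sssp}

\begin{proposition}
\label{prop:sssp}
There is $Q=2^{O(\sqrt{\log n})}L$ with the following property.
For every graph on at most $n$ vertices, all offsets, and every $0<\eta\le\eps$, there is an $\eta$-private mechanism that w.h.p.\ estimates all coordinates of $F_w$ to within $Q/\eta$.
\end{proposition}

Let $X$ be the cube of weight vectors.
The map $w\mapsto F_w$ is $1$-Lipschitz from $\ell_1$ to $\ell_\infty$, and all distances between its values are taken in $\ell_\infty$.
We show in Section~\ref{sec:cover} that it sends balls to sets with small covers, and in Section~\ref{sec:cover-dp} that this suffices for privacy.

\subsubsection{Local Covers for Distances}
\label{sec:cover}

\begin{lemma}
\label{lem:cover}
There is $1\le\chi=O(\log^2n)$ such that for all $w\in X$, $\Delta>0$ and $r\ge A/n$, the set $\{F_{w'}:w'\in X,\ \norm{w'-w}_1\le\Delta\}$ can be partitioned into at most $e^{\chi\Delta/r}$ sets of diameter at most $3r$.
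\end{lemma}
\begin{proof}
The diameter of $X$ is at most $n^2A\le n^3r$, and one set suffices if $\Delta\le r$.
So assume $r<\Delta\le n^3r$.
We give a short description of $F_{w'}$ to a decoder who knows $w$.
For a vector $z$ and a path $P$, write $z(P)=\sum_{e\in P}z_e$.

We first account for the increases $\xi_e=\max\{w'_e-w_e,0\}$, using the doubling rule of Winnow~\cite{Littlestone88}.
Start with penalties $z_e=r/n^2$.
While some pair has $d_{w+z}(u,v)<d_{w'}(u,v)-r$, take a shortest $u$--$v$ path $P$ under $w+z$, with ties broken in a fixed way, and double $z$ on $P$.
Just before the doubling,
\[
\xi(P)\ge w'(P)-w(P)>z(P)+r .
\]
In particular a penalty is doubled only while it is less than $\Delta$, and hence at most $a=\log_2(2n^5)$ times.
The sum of $\xi(P)$ over all doublings is thus at most $a\Delta$.
It follows that there are at most $a\Delta/r$ doublings, and that at the end
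\begin{equation}
\label{eq:dominate}
\norm z_1\le r+a\Delta,\qquad d_{w+z}(u,v)\ge d_{w'}(u,v)-r\quad\text{for all }u,v.
\end{equation}
The decoder can recover $z$ from the sequence of pairs $(u,v)$.

Next we repair the overestimates.
Take a shortest-path forest for $F_{w'}$, so that each root $x$ has $F_{w'}(x)=o(x)$, and $F_{w'}$ grows by $w'_e$ along each forest edge $e$.
Give $e$ the mass $\mu_e=z_e+\max\{w_e-w'_e,0\}$.
Then $w+z\le w'+\mu$ and $\norm\mu_1\le(a+2)\Delta$.
Let $m(v)$ be the mass of the path from the root to $v$.
Mark a non-root vertex $v$ with parent $u$ if the interval $(m(u),m(v)]$ meets $\omega+r\mathbb Z$.
By averaging over $\omega\in[0,r)$, we can choose $\omega$ so that at most $(a+2)\Delta/r$ vertices are marked.

For marked $x$, let $o'(x)$ be $F_{w'}(x)$ rounded up to the grid $F_w(x)+r\mathbb Z$. There are $O(n^3)$ possible values.
For all other $x$, let $o'(x)=o(x)$.
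Define
\[
\psi(v)=\min_x\big(o'(x)+d_{w+z}(x,v)\big).
\]
Since $o'\ge F_{w'}$ and $F_{w'}(x)+d_{w'}(x,v)\ge F_{w'}(v)$, \eqref{eq:dominate} gives $\psi(v)\ge F_{w'}(v)-r$.
For the other direction, let $x$ be the nearest ancestor of $v$, possibly $v$ itself, that is marked or is a root.
The forest path from $x$ to $v$ has mass at most $r$, so $\psi(v)\le F_{w'}(v)+2r$.

Hence the vectors $F_{w'}$ that give rise to the same $\psi$ form a set of diameter at most $3r$.
The function $\psi$ is determined by $O(a\Delta/r)$ symbols from an alphabet of size $n^{O(1)}$, which gives the stated count.
\end{proof}

\subsubsection{From Local Covers to Privacy}
\label{sec:cover-dp}

The covers in Lemma~\ref{lem:cover} depend on the private center $w$, so they cannot serve as the range of an exponential mechanism.
Instead, we start from one global cover and repeatedly reduce its overlap.
For a bounded function $f:X\to[0,\infty)$, define the envelope
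\[
f^{[\eta]}(w)=\sup_{w'\in X}f(w')\,e^{-\eta\norm{w-w'}_1}.
\]
Envelopes of this kind also appear in~\cite{BCSZ18,Fitzsimons26}.
They satisfy $f\le f^{[\eta]}$ and $f^{[\eta]}(w)\le e^{\eta\norm{w-w'}_1}f^{[\eta]}(w')$.

\begin{lemma}
\label{lem:cover-dp}
Let $w\mapsto F_w$ be $1$-Lipschitz, and suppose that its image is covered by at most $e^K$ balls of radius $r$, where $K\ge2$.
Suppose also that, for every $\Delta>0$, the image of each ball of radius $\Delta$ can be partitioned into at most $e^{\eta_0\Delta}$ sets of diameter at most $r$.
Let $J=\lceil\sqrt{\log_2K}\rceil$.
Then there is a $4^{J+1}\eta_0$-private mechanism that w.h.p.\ estimates $F_w$ to within $O(J2^Jr+(J+L)/\eta_0)$.
\end{lemma}
\begin{proof}
An \emph{$(\eta,k,s)$-system} is a finite family of points $y_i$ and bounded functions $f_i:X\to[0,\infty)$ such that, for all $w$,
\[
f_i(w)>0\ \Rightarrow\ \norm{F_w-y_i}_\infty\le s,\qquad
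\sum_if_i(w)\ge1,\qquad
\sum_if_i^{[\eta]}(w)\le e^k .
\]
The indicators of the preimages of the $e^K$ balls form an $(\eta_0,K,r)$-system.
Let $m=2^J$.
We claim that an $(\eta,k,s)$-system with $\eta\ge\eta_0$ yields a $(4\eta,\ k/m+\ln m+5,\ s+mr)$-system.

For $0\le j\le m$, let $g_j(w)$ be the sum of $f_i^{[\eta]}(w)$ over the $i$ with $\norm{F_w-y_i}_\infty\le s+jr$.
Then $1\le g_0(w)\le\dots\le g_m(w)\le e^k$, so some $j=j(w)<m$ has $g_{j+1}(w)\le e^{k/m}g_j(w)$.
Set
\[
\tilde f_i(w)=\frac{f_i^{[\eta]}(w)}{g_{j(w)}(w)}\cdot\mathbf 1\big\{\norm{F_w-y_i}_\infty\le s+j(w)r\big\}.
\]
The first two conditions are immediate.
For the third, fix $w_0$, and for each integer $q\ge1$ consider the shell $q-1\le\eta\norm{w-w_0}_1<q$.
Split it into at most $me^q$ cells, on each of which $j(w)$ is constant and $F_w$ varies by at most $r$.
In a nonempty cell with index $j$, choose $w^*$ such that $g_j(w^*)$ is at most twice the infimum of $g_j$ over the cell.
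Every $w$ in the cell is within $2q/\eta$ of $w^*$, so
\[
\tilde f_i(w)\le\frac{2e^{2q}f_i^{[\eta]}(w^*)}{g_j(w^*)}\cdot\mathbf 1\big\{\norm{F_{w^*}-y_i}_\infty\le s+(j+1)r\big\}.
\]
The right side does not depend on $w$, and its sum over $i$ is at most $2e^{2q+k/m}$.
Summing over cells and shells,
\[
\sum_i\tilde f_i^{[4\eta]}(w_0)\le\sum_{q\ge1}me^q\cdot2e^{2q+k/m}\cdot e^{-4(q-1)}\le me^{5+k/m}.
\]
This proves the claim.

Apply the claim $J$ times.
Since $m^J\ge K$, we obtain an $(\eta,k,s)$-system with $\eta=4^J\eta_0$, $k=O(J)$ and $s=(Jm+1)r$.
The mechanism outputs $y_i$ with probability proportional to $f_i^{[2\eta]}(w)$.
It is $4\eta$-private, and its normalizing sum is at least $1$.
If $\norm{F_w-y_i}_\infty>s+u$, then $f_i$ vanishes within distance $u$ of $w$, so $f_i^{[2\eta]}(w)\le e^{-\eta u}f_i^{[\eta]}(w)$.
The error therefore exceeds $s+u$ with probability at most $e^{k-\eta u}$.
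Take $u=(k+b)/\eta$.
\end{proof}

\paragraph{Proof of Proposition~\ref{prop:sssp}.}
Take $K=2n\ln n$, so that $J=O(\sqrt{\log n})$, and put $\eta_0=\eta/4^{J+1}$ and $r=3\chi/\eta_0$.
We have $r/3\ge1/\eps\ge A/n$.
Each coordinate of $F_w$ ranges over an interval of length at most $nA\le n^2r$, which gives the first hypothesis of Lemma~\ref{lem:cover-dp}.
Lemma~\ref{lem:cover}, applied with $r/3$, gives the second.
The resulting error is $2^{O(J)}(\chi+L)/\eta$.\qed

\subsection{Selection from a List}
\label{sec:list}

\begin{proposition}
\label{prop:list}
Let $\cH$ be a public nonempty set of at most $2^T$ tables, where $T\ge1$, and let $\alpha\ge0$ be public.
There is an $(\eps,\delta)$-DP mechanism with the following guarantee.
If some table in $\cH$ has error at most $\alpha$, then w.h.p.\ the output has error at most $\alpha+\Os(T^{1/4}/\eps)$.
\end{proposition}

If $T\ge n^4$, input perturbation suffices, so assume $T<n^4$.
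The mechanism repeatedly finds a pair on which the median of the list is wrong, and discards half of the list.
Charging each edge for all $T$ rounds would give error $\sqrt T$.
We arrange that each edge is charged for only about $\sqrt T$ rounds, at the price of about $\sqrt T$ calls to Proposition~\ref{prop:sssp}.

\subsubsection{The Mechanism}

Write $d=d_w$. With $C_0$ a sufficiently large constant, set
\begin{gather*}
\tau=\lfloor T\rfloor+1,\qquad\Lambda=(2b+2)\sqrt\tau,\qquad\kappa=C_0b\lambda\tau^{1/4},\qquad\nu=Q\kappa,\\
\theta=2\nu+1+\kappa b,\qquad B=\alpha+\theta+2\nu+2\kappa b .
\end{gather*}
We maintain a list, initially $\cH$, and a set of \emph{hubs}, initially empty.
Each hub $x$ has released estimates $\hat d_x(v)$ of $d(x,v)$.
Each vertex also has a weight, initially $c_0(x)=1/n$.
Round $i=1,\dots,\tau$ proceeds as follows.
\begin{enumerate}
\item Let $M$ be a coordinatewise median of the current list. Define
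\[
U(s,t)=\min_{\text{hubs }x}\big(\hat d_x(s)+\hat d_x(t)\big),\qquad f(s,t)=\min\{d(s,t),\,U(s,t)-\theta\},
\]
with $U=\infty$ if there are no hubs.
\item Select an option. For $s,t\in V$ and $\sigma\in\{-1,1\}$, the option $(s,t,\sigma)$ has weight $\exp(\sigma(f(s,t)-M(s,t))/\kappa)$.
The option \textsc{stop} has weight $\exp(B/\kappa)$.
Let $\pi_i(s,t)$ be the total probability of the two options $(s,t,\pm1)$.
\item Define
\begin{gather*}
\varphi_i(s,t,x)=\min\Big\{1,\ \exp\Big(\frac{U(s,t)-\theta+1-d(s,x)-d(x,t)}{\kappa}\Big)\Big\},\\
\ell_i(x)=\sum_{s,t}\pi_i(s,t)\varphi_i(s,t,x),\qquad a_i(x)=\frac{c_{i-1}(x)\ell_i(x)}{\Lambda},\qquad c_i(x)=c_{i-1}(x)+a_i(x).
\end{gather*}
Select either a vertex $x$, with weight $a_i(x)$, or \textsc{none}, with weight $1$.
If a vertex that is not yet a hub is selected, make it a hub and obtain $\hat d_x$ from Proposition~\ref{prop:sssp} with $\eta=1/\kappa$.
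\item If the option was \textsc{stop}, output $M$ and halt.
Otherwise keep only the tables $Y$ with $\sigma(Y(s,t)-M(s,t))>0$.
\end{enumerate}
If the list becomes empty or the rounds run out, we output the zero table.

The tables $M$ and $U$ are determined by earlier outputs.
The quantities $f,\pi_i,\varphi_i,\ell_i,a_i,c_i$ are functions of $w$ and earlier outputs, and are never released.
We call $\ell_i(x)\in(0,1]$ the \emph{load} of $x$ in round $i$.
It measures how likely the selected query is to depend on the edges at $x$.

\subsubsection{Privacy}

Fix $w$, and let $p_i(x)=a_i(x)/(1+a_i(V))$ be the probability of selecting $x$ in Step 3.
A \emph{threshold set} is a set of the form $\{x:d(s,x)+d(x,t)<u\}$. At most $n^3$ such sets are nonempty.
The following events hold w.h.p.\ in the run on $w$.
\begin{itemize}
\item[(E1)] All estimates $\hat d_x$ have error at most $\nu$.
\item[(E2)] For every threshold set $I$ and every $i$, if no vertex of $I$ is selected in the first $i$ rounds, then $\sum_{j\le i}p_j(I)\le b$.
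\item[(E3)] The number of hubs is at most $2\sum_ip_i(V)+b$.
\end{itemize}
Indeed, (E1) follows from Proposition~\ref{prop:sssp}.
For (E2), the indicator that $I$ has not been hit, multiplied by $\exp(\sum_{j\le i}p_j(I))$, is a nonnegative supermartingale because $(1-p)e^p\le1$.
The probability that it ever exceeds $e^b$ is at most $e^{-b}$.
Event (E3) follows in the same way from $1+(e-1)p\le e^{2p}$.
None of this assumes that the list contains an accurate table.

\begin{lemma}
\label{lem:load}
Under (E1) and (E2), we have $a_i(V)\le1/\sqrt\tau$ in every round, and $\sum_i\ell_i(x)\le b\Lambda$ for every vertex $x$.
\end{lemma}
\begin{proof}
Suppose that the first bound holds before round $i$.
Then $c_{i-1}(V)\le1+\sqrt\tau$, and $a_j\le2p_j$ for all $j<i$.
Fix $s,t$, and let
\[
I=\{x:d(s,x)+d(x,t)<U(s,t)-2\nu\}.
\]
By (E1), the set $I$ contains no hub at the start of the round. Hence (E2) gives $c_{i-1}(I)\le1+2b$.
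Outside $I$, the choice of $\theta$ gives $\varphi_i(s,t,x)\le e^{-b}$.
Therefore
\[
\sum_xc_{i-1}(x)\varphi_i(s,t,x)\le1+2b+e^{-b}(1+\sqrt\tau)\le2b+2 .
\]
Summing against $\pi_i$ gives $a_i(V)\le(2b+2)/\Lambda=1/\sqrt\tau$, which completes the induction.

The final weight of $x$ is $\frac1n\prod_i(1+\ell_i(x)/\Lambda)$, and it is at most $1+\sqrt\tau$.
Since $\ln(1+y)\ge y/2$ on $[0,1]$, we get $\sum_i\ell_i(x)\le2\Lambda\ln(n(1+\sqrt\tau))\le b\Lambda$.
\end{proof}

Now fix a neighbor $w'=w+\xi$, and assume (E1)--(E3).
Primes denote quantities computed from $w'$ and the same earlier outputs.
We bound the cost of each kind of step.

\paragraph{Selecting Options.}
Suppose that $f(s,t)\ne f'(s,t)$.
The smaller of the two is less than $U(s,t)-\theta$, so it is the length of a shortest $s$--$t$ path $P$ under the corresponding weights.
Then $|f(s,t)-f'(s,t)|\le\sum_{e\in P}|\xi_e|\le1$.
Moreover $w(P)\le U(s,t)-\theta+1$, so $\varphi_i(s,t,x)=1$ for every vertex $x$ of $P$.
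Fixing an endpoint $x_e$ of each edge $e$, we conclude that for all $s,t$,
\[
\big(f(s,t)-f'(s,t)\big)^2\le\sum_e|\xi_e|\,\varphi_i(s,t,x_e).
\]
Each log-weight in Step 2 changes by at most $1/\kappa\le1/\lambda$, and that of \textsc{stop} does not change.
By Lemma~\ref{lem:load}, these steps cost at most
\[
\kappa^{-2}\sum_e|\xi_e|\sum_i\ell_i(x_e)\le b\Lambda/\kappa^2
\]
in total.

\paragraph{Selecting Hubs.}
Both $\ln\pi_j$ and $\ln\varphi_j$ change by at most $2/\kappa$, so $|\ln\ell_j(x)-\ln\ell_j'(x)|\le4/\kappa$.
As $\kappa\ge4$, this gives $|\ell_j(x)-\ell_j'(x)|\le8\ell_j(x)/\kappa$.
Hence
\[
|\ln c_{i-1}(x)-\ln c_{i-1}'(x)|\le\sum_{j<i}\frac{|\ell_j(x)-\ell_j'(x)|}{\Lambda}\le\frac{8b}\kappa .
\]
So $\ln a_i(x)$ changes by at most $12b/\kappa\le1/\lambda$, while the weight of \textsc{none} is fixed.
Since $\sum_ip_i(V)\le\sqrt\tau$, these steps cost at most $144b^2\sqrt\tau/\kappa^2$ in total.

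\paragraph{Distances from Hubs.}
By (E3) there are at most $2\sqrt\tau+b$ calls to Proposition~\ref{prop:sssp}, each of cost at most $1/\kappa^2$.

\medskip
The total cost is thus w.h.p.\ $O(b^2\sqrt\tau/\kappa^2)=O(1/(C_0\lambda)^2)$.
For large $C_0$, Lemma~\ref{lem:account} shows that the mechanism is $(\eps,\delta)$-DP.

\subsubsection{Accuracy}

Let $Y^*\in\cH$ have error at most $\alpha$.
Under (E1) we have $U\ge d-2\nu$, and so $\norm{f-d}_\infty\le\theta+2\nu$ in every round.
Also, w.h.p.\ every option selected in Step 2 has at least $e^{-b}$ times the largest weight.

If $(s,t,\sigma)$ is selected, comparing it with \textsc{stop} gives $\sigma(f(s,t)-M(s,t))\ge B-\kappa b$.
Then $\sigma(Y^*(s,t)-M(s,t))\ge\kappa b>0$, so $Y^*$ survives while the list shrinks by at least half.
This can happen at most $\lfloor T\rfloor$ times, so \textsc{stop} is selected within $\tau$ rounds.
In that round $\norm{f-M}_\infty\le B+\kappa b$.
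The output therefore has error at most
\[
B+\kappa b+\theta+2\nu=\alpha+\Os(T^{1/4}/\eps).
\]
This proves Proposition~\ref{prop:list}.\qed

\subsection{Terminals and Clusters}
\label{sec:clusters}

Fix a scale $\rho\ge\max\{A,1/\eps\}$.
We construct a small set of terminals at which shortest paths can be cut into pieces of length about $\rho$, and a family of clusters that contain the pieces.

\subsubsection{Public Terminals}

The terminals come from standard ball growing~\cite{Awerbuch85}.
This is the step that gains from the weight bound.

\begin{lemma}
\label{lem:terminals}
There is a public set $S\subseteq V$ of size $O(nA\log n/\rho)$ such that $d_w(u,v)\le\rho$ whenever $u$ and $v$ lie in the same component of $G-S$.
\end{lemma}
\begin{proof}
Let $k=\lfloor\rho/(2A)\rfloor$. If $k<2\ln n$, take $S=V$.
Otherwise repeat the following until no vertex remains.
Pick a vertex, and let $B_j$ be the set of vertices within $j$ hops of it in the remaining graph.
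Some $j\le k$ has $|B_{j+1}\setminus B_j|\le(2\ln n/k)|B_j|$, because $(1+2\ln n/k)^k\ge n$.
Add $B_{j+1}\setminus B_j$ to $S$ and delete $B_{j+1}$.

The chosen sets $B_j$ are disjoint, which bounds $|S|$.
They are the components of $G-S$, and each has diameter at most $2kA\le\rho$.
\end{proof}

We call the vertices of $S$ \emph{terminals}.

\subsubsection{Private Clusters}

Since weights may be close to zero, a short piece of a path can have many edges.
The clusters must therefore depend on the private metric.
We use the exponential shifts of Miller, Peng and Xu~\cite{MPX13}, and recover the center assigned to each vertex one bit at a time.

\begin{lemma}
\label{lem:clusters}
There are public numbers $q=O(L)$ and $D=\Os(\rho)$, and an $\eps$-DP mechanism that outputs a family of nonempty vertex sets, called clusters, with each vertex in at most $q$ of them.
W.h.p., any two vertices of a cluster satisfy $d_w(u,v)\le D$, and every ball $\{u:d_w(v,u)\le4\rho\}$ is contained in a cluster.
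\end{lemma}
\begin{proof}
Name the vertices $0,\dots,n-1$, using $l=\lceil\log_2n\rceil$ bits.
Put $q=\lceil b\rceil$, $\eta=\eps/(2lq)$, $\nu_0=Q/\eta$ and $g=8\rho+5\nu_0$.
Repeat the following $q$ times.

Draw independent public exponential variables $Z_x$ of mean $2g$.
For each position $j$ and each $c\in\{0,1\}$, use Proposition~\ref{prop:sssp} with parameter $\eta$ to estimate, for all $v$,
\[
F^{j,c}(v)=\min\{d_w(x,v)-Z_x:\ \text{bit $j$ of $x$ equals $c$}\}.
\]
If the two estimates at $v$ differ by more than $2\nu_0$ for every $j$, label $v$ with the string whose $j$th bit is the $c$ with the smaller estimate.
Otherwise leave $v$ unlabeled.
The vertices with a common label form a cluster.

There are $2lq$ calls, so the mechanism is $\eps$-DP.
W.h.p.\ all estimates have error at most $\nu_0$ and all $Z_x$ are at most $2gb$.
In that case a label of $v$ is the name of a minimizer $x$ of $d_w(x,v)-Z_x$.
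Comparing $x$ with $v$ gives $d_w(x,v)\le Z_x$, so we may take $D=4gb$.

Now fix $v$.
For every real $z$ we have $\Pr[Z_x>z+g]\ge e^{-1/2}\Pr[Z_x>z]$.
Condition on the other shifts and sum over $x$.
We find that, with probability at least $e^{-1/2}$, the minimizer at $v$ beats every other vertex by more than $g$.
It then wins by more than $5\nu_0$ at every $u$ within distance $4\rho$ of $v$, and accurate estimates give all these $u$ the same label.
W.h.p.\ this happens in at least one of the $q$ repetitions.
\end{proof}

\subsubsection{Cutting a Shortest Path}

\begin{lemma}
\label{lem:pieces}
Suppose that the conclusions of Lemma~\ref{lem:clusters} hold.
Every shortest path can be cut into at most two end pieces and a sequence of inner pieces, with the following properties.
Each piece lies in a cluster, both ends of each inner piece are terminals, and no cluster contains more than $1+D/\rho$ inner pieces.
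\end{lemma}
\begin{proof}
Let the path go from $s$ to $t$.
By Lemma~\ref{lem:terminals}, a subpath without terminals has length at most $\rho$.
So from any vertex $u$ of the path, the first vertex of $S\cup\{t\}$ at or after $u$ is within distance $\rho+A\le2\rho$.

Let $x_0$ be the first vertex of $S\cup\{t\}$ on the path.
Given $x_i\ne t$, let $u$ be the first vertex at distance at least $\rho$ beyond $x_i$, or $t$ if there is none.
Let $x_{i+1}$ be the first vertex of $S\cup\{t\}$ at or after $u$.
Cut the path at the $x_i$, and call the first and last pieces the end pieces.

Every piece has length at most $4\rho$, and so lies in a cluster.
The starting points of the inner pieces are at least $\rho$ apart along a shortest path.
A cluster can therefore contain at most $1+D/\rho$ of them.
\end{proof}

\subsection{All-Pairs Distances}
\label{sec:apsd}

We now assemble the three theorems.

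\subsubsection{Upper Bound for Bounded Weights: Approximate Privacy}
\label{sec:approx}

\thmapprox*

It suffices to give a $(4\eps,3\delta)$-DP mechanism and rescale. Set
\[
y=\max\{(nA\eps)^{3/13},A\eps\},\qquad\rho=y/\eps,\qquad k_0=y^{2/3},\qquad h=\lceil y^2\rceil .
\]
Then $1\le y\le n$ and $\rho\ge\max\{A,1/\eps\}$. Our goal is error $\Os(\rho)$.
The mechanism has four stages.

\begin{enumerate}
\item Take the terminals $S$ of Lemma~\ref{lem:terminals} and the clusters of Lemma~\ref{lem:clusters}.
For a cluster $C$, let $k_C=|C\cap S|$.
Call $C$ \emph{large} if $k_C>k_0$, and \emph{small} otherwise.
\item For each large $C$ and each terminal in $C$, release the distances from that terminal in the induced subgraph $G[C]$.
Use Proposition~\ref{prop:sssp} with $\eta_C=1/(2\lambda\sqrt{qk_C})$, so that the error bound is $\gamma_C=Q/\eta_C$.
Let $\Gamma$ be the sum of $\gamma_C$ over the large clusters.
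\item If $\Gamma>0$, sample $h$ large clusters independently with probabilities $\gamma_C/\Gamma$, and take the first vertex of each as a hub.
Release the distances in $G$ from each hub, using Proposition~\ref{prop:sssp} with $\eta_*=1/(2\lambda\sqrt h)$.
The error bound is $\gamma_*=Q/\eta_*$.
\item Apply Proposition~\ref{prop:list} to the list $\cH$ and the number $\alpha$ defined below.
\end{enumerate}

To define the list, form an auxiliary multigraph on $V$ with four kinds of edges:
\begin{itemize}
\item[(a)] an edge of length $D$ between any two vertices of a common cluster;
\item[(b)] for each large $C$ and each pair of terminals connected in $G[C]$, an edge whose length is their released distance plus $\gamma_C$;
\item[(c)] for each hub and each vertex, an edge whose length is their released distance plus $\gamma_*$;
\item[(d)] for each small $C$ and each pair of terminals connected in $G[C]$, an edge whose length is an \emph{unspecified} multiple of $A/n$ in $[0,nA]$.
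\end{itemize}
Negative lengths are replaced by zero.
Each choice of the unspecified lengths gives a table of distances in the auxiliary graph, which we cap at $nA$.
Let $\cH$ be the set of these tables, and let
\[
\alpha=2D+A+4\gamma_*+2\Big(1+\frac D\rho\Big)\frac{b\Gamma}h .
\]
Both depend only on public information and the outputs of Stages 1--3.

\paragraph{Privacy.}
Stage 1 is $\eps$-DP.
For neighbors $w$ and $w+\xi$, let $\xi_C$ be the restriction of $\xi$ to the edges of $G[C]$.
Each edge lies in at most $q$ clusters, so $\sum_C\norm{\xi_C}_1^2\le\sum_C\norm{\xi_C}_1\le q$.
Stage 2 therefore costs at most
\[
\sum_{C\text{ large}}k_C\eta_C^2\norm{\xi_C}_1^2\le\frac1{4\lambda^2}.
\]
Given the clusters, the sampling in Stage 3 does not use $w$, and the releases cost at most $h\eta_*^2=1/(4\lambda^2)$.
By Lemma~\ref{lem:account} and Proposition~\ref{prop:list}, each of Stages 2--4 is $(\eps,\delta)$-DP.

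\paragraph{Accuracy.}
We first check that the list contains an accurate table.

\begin{lemma}
\label{lem:good-table}
W.h.p., some table in $\cH$ has error at most $\alpha$.
\end{lemma}
\begin{proof}
W.h.p.\ the conclusions of Lemma~\ref{lem:clusters} hold and all releases meet their error bounds.
Give each edge of kind (d) the true distance in $G[C]$, rounded up to a multiple of $A/n$, and let $Y$ be the resulting table.
Every auxiliary edge is at least as long as the distance in $G$ between its ends, so $Y\ge d_w$.

For the upper bound, fix $s,t$ and a shortest path $P$ between them.
Before Stage 3, cut $P$ as in Lemma~\ref{lem:pieces} and assign each inner piece to a cluster that contains it.
Let $\Gamma_P$ be the sum of $\gamma_C$ over the distinct large clusters that are assigned a piece.

Suppose first that $\Gamma_P>b\Gamma/h$.
One of these clusters is sampled except with probability $(1-\Gamma_P/\Gamma)^h\le e^{-b}$.
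Its hub $x$ is within distance $D$ of a vertex of $P$.
Two edges of kind (c) then give
\[
Y(s,t)\le d_w(s,x)+d_w(x,t)+4\gamma_*\le d_w(s,t)+2D+4\gamma_* .
\]

Suppose instead that $\Gamma_P\le b\Gamma/h$.
Replace the end pieces by edges of kind (a), and the inner pieces by edges of kinds (b) and (d).
The end pieces add at most $2D$.
Each of the at most $n$ pieces assigned to small clusters adds at most $A/n$.
A large cluster $C$ is assigned at most $1+D/\rho$ pieces, each of which adds at most $2\gamma_C$.
In both cases $Y(s,t)\le d_w(s,t)+\alpha$, and a union bound over $s,t$ finishes the proof.
\end{proof}

It remains to bound $\alpha$ and the size of the list. Since $nA\eps\le y^{13/3}$,
\[
N:=\sum_Ck_C\le q|S|=\Os(nA\eps/y)=\Os(y^{10/3}).
\]
A large cluster has $\gamma_C=\Os(\sqrt{k_C}/\eps)$ and $\sqrt{k_C}\le k_C/\sqrt{k_0}$. Hence
\[
\Gamma=\Os\Big(\frac N{\eps\sqrt{k_0}}\Big)=\Os(y^3/\eps).
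\]
Together with $h\ge y^2$, $\gamma_*=\Os(y/\eps)$ and $D=\Os(\rho)$, this gives $\alpha=\Os(\rho)$.
There are at most $\sum_{C\text{ small}}k_C^2\le Nk_0$ edges of kind (d), each with $n^2+1$ possible lengths.
Thus $\log_2|\cH|=\Os(y^4)$, and Proposition~\ref{prop:list} gives error $\alpha+\Os(y/\eps)=\Os(\rho)$.\qed

\subsubsection{Upper Bound for Bounded Weights: Pure Privacy}

\thmpure*

Run Stages 1--3 of Section~\ref{sec:approx} with
\[
y=\max\{(nA\eps)^{1/3},A\eps\},\quad\rho=\frac y\eps,\quad k_0=0,\quad h=\lceil y\rceil,\quad\eta_C=\frac{\eps}{qk_C},\quad\eta_*=\frac\eps h .
\]
The privacy loss of Stage 2 is at most $\sum_{C\text{ large}}k_C\eta_C\norm{\xi_C}_1\le\eps$, and that of Stage 3 is at most $h\eta_*=\eps$.
The three stages together are $3\eps$-DP.

There are no edges of kind (d), so $\cH$ consists of a single table, which we output.
Lemma~\ref{lem:good-table} applies without change.
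Now $N=\Os(y^2)$, $\Gamma=\Os(N/\eps)$ and $\gamma_*=\Os(y/\eps)$, so $\alpha=\Os(y/\eps)$.
Rescaling $\eps$ completes the proof.\qed

\subsubsection{Upper Bound for Unrestricted Weights}
\label{sec:unbounded}

\thmlocal*

Release noisy weights $\tilde w$ by input perturbation.
W.h.p., $\norm{\tilde w-w}_\infty\le a:=b/\eps$.
For $j=0,\dots,\lceil\log_2n\rceil$, let $A_j=2^j/\eps$, and let $G_j$ be the graph on $V$ with the edges $e$ that satisfy $\tilde w_e\le A_j+a$.
Give these edges the weights $\min\{w_e,A_j+2a\}$.
Join the components of $G_j$ in a tree by public edges of weight zero.
The new edges are bridges, so they do not change distances inside a component.
Apply Theorem~\ref{thm:approx} to this graph, and let $\alpha_j$ be its error bound.

Given $\tilde w$, neighboring inputs yield neighboring weights in each of these graphs.
The whole mechanism is therefore $(\eps,\delta)$-DP after dividing $\eps$ and $\delta$ by $O(\log n)$.
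We divide $\beta$ by the same factor.

For a pair $s,t$, we output the least of the following candidates.
One is the input-perturbation estimate plus $na$.
The others are the $j$th estimate plus $\alpha_j$, for each $j$ such that $s$ and $t$ are connected in $G_j$.

Suppose that all error bounds hold.
Then no weight was truncated, and every candidate is at least $d_w(s,t)$.
If $W_{st}>n/\eps$, the first candidate has error at most $2na=\Os(W_{st})$.
Otherwise, choose $j$ with $W_{st}\le A_j\le2W_{st}$.
The graph $G_j$ contains a shortest $s$--$t$ path, so the $j$th candidate has error at most $2\alpha_j$.
Since $A_j+2a=\Os(W_{st})$, this is the claimed bound.\qed

\end{document}
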